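\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}

\title{Ten elements suffice: a short proof that list coloring\\
and coloring differ for two matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garami recently found a graphic matroid and a partition matroid on $18$
elements with common chromatic number $2$ and common list chromatic number $3$.
We give a half-page proof of this theorem, using $10$ elements and no outside
results. Separately, we show that $10$ is the least possible number of elements.
\end{abstract}

\section{Introduction}

Let $M_1,M_2$ be loopless matroids on a finite set $E$. A coloring of $E$ is
\emph{proper} if every monochromatic set is independent in both matroids.
Let $\chi(M_1,M_2)$ be the least number of colors in a proper coloring. Let
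$\chi_\ell(M_1,M_2)$ be the least $k$ such that, whenever each element is given
a list of $k$ colors, a proper coloring can be chosen from the lists.

In this note $M_1$ is the graphic matroid of a graph $G$, which may have
parallel edges. The matroid $M_2$ is a partition matroid: $E$ is divided into
\emph{classes}, and a set is independent if it has at most one element in each
class. So a coloring is proper exactly when no cycle of $G$ is monochromatic
and edges in the same class have different colors.

The equality $\chi_\ell=\chi$ holds for one matroid (Seymour~\cite{Sey}) and
for two partition matroids (Galvin~\cite{Gal}). Kir\'aly~\cite{Kir} asked
whether it holds for any two matroids, and Aharoni, Berger, Guo and
Kotlar~\cite{ABGK} stated this as a conjecture. Garami disproved it.

\begin{theorem}[Garami~\cite{Gar}]\label{thm:main}
There exist a graphic matroid $M_1$ and a partition matroid $M_2$ on the same
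ground set such that $\chi(M_1,M_2)=2$ and $\chi_\ell(M_1,M_2)=3$.
\end{theorem}

Garami's proof is the only earlier one we know of. It uses three interlocked
copies of $K_4$. For the lower bound, it characterizes the partitions of $K_4$
into two spanning trees and then follows forced colors through the three
copies. For the upper bound, it invokes two theorems: the reduction of graphic
matroids to partition matroids by B\'erczi, Schwarcz and Yamaguchi~\cite{BSY},
and Galvin's theorem.

\paragraph{What is new.}
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in full with a new
example on ten elements, containing a single $K_4$. The lower bound comes from
one line of implications, and the upper bound from greedy coloring. Neither
the reduction theorem nor Galvin's theorem is needed.
Section~\ref{sec:min} is a supplement, not used in that proof. It shows that
Theorem~\ref{thm:main} has no smaller example.

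Two ideas are borrowed. From~\cite{Gar} we take the idea of making a
$2$-coloring of $K_4$ rigid by putting two opposite edges in one class; we give
a direct proof of this rigidity. Our lists imitate the classical ones showing
that the $2\times3$ grid graph is not $2$-choosable (cf.~\cite{ERT}).

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Draw $K_4$ as a square with sides $a,b,c,d$ and diagonals $e,f$, so that its
triangles are $abe$, $bcf$, $cde$, $daf$. Let $G$ be the disjoint union of this
$K_4$, two parallel edges $a',b'$, and two parallel edges $c',d'$. Let $M_1$ be
the graphic matroid of $G$, and let $M_2$ have the classes
\[
\{e,f\},\quad \{a,a'\},\quad \{b,b'\},\quad \{c,c'\},\quad \{d,d'\}.
\]

\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\node[v] (P) at (0,2) {}; \node[v] (Q) at (2,2) {};
\node[v] (R) at (2,0) {}; \node[v] (S) at (0,0) {};
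\draw (P) -- node[above] {$a$} (Q);
\draw (Q) -- node[right] {$b$} (R);
\draw (R) -- node[below] {$c$} (S);
\draw (S) -- node[left] {$d$} (P);
\draw (P) -- node[pos=.27,fill=white,inner sep=1.5pt] {$e$} (R);
\draw (Q) -- node[pos=.27,fill=white,inner sep=1.5pt] {$f$} (S);
\node[v] (A) at (3.6,1) {}; \node[v] (B) at (5.6,1) {};
\draw (A) to[bend left=40] node[above] {$a'$} (B);
\draw (A) to[bend right=40] node[below] {$b'$} (B);
\node[v] (C) at (7,1) {}; \node[v] (D) at (9,1) {};
\draw (C) to[bend left=40] node[above] {$c'$} (D);
\draw (C) to[bend right=40] node[below] {$d'$} (D);
\end{tikzpicture}
\end{center}

\paragraph{Two colors suffice.}
The sets $\{a,e,c,b',d'\}$ and $\{b,f,d,a',c'\}$ are complementary forests, and
each meets every class once. One color is not enough, so $\chi(M_1,M_2)=2$.

\paragraph{Lists of size two do not suffice.}
Give the edges of $K_4$ the list $\{1,2\}$, give $a',d'$ the list $\{1,3\}$,
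and give $b',c'$ the list $\{2,3\}$. Suppose $\varphi$ is a proper coloring from
these lists. Put $\alpha=\varphi(e)$ and $\beta=\varphi(f)$, so that
$\{\alpha,\beta\}=\{1,2\}$. Since none of the triangles $abe$, $bcf$, $cde$,
$daf$ is monochromatic,
\begin{equation}\label{eq:chain}
\varphi(a)=\alpha\ \Rightarrow\ \varphi(b)=\beta\ \Rightarrow\
\varphi(c)=\alpha\ \Rightarrow\ \varphi(d)=\beta\ \Rightarrow\
\varphi(a)=\alpha.
\end{equation}
These statements are therefore all true or all false, so $a,b,c,d$ are colored
$1,2,1,2$ or $2,1,2,1$. The first pattern forces color $3$ on both $a'$ and
$b'$. The second forces color $3$ on both $c'$ and $d'$. Either way two
parallel edges have the same color, a contradiction.

\paragraph{Lists of size three suffice.}
Color greedily in the order $e,f,a,b,c,d,a',b',c',d'$, starting with any two
different colors for $e$ and $f$. A color is forbidden for a side of the square
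only if it would close a monochromatic cycle. Such a color appears on at least
two of the other five edges of $K_4$, so at most two colors are forbidden. A
primed edge need only avoid the colors of its classmate and of the edge
parallel to it. Thus a color is always available, and
$\chi_\ell(M_1,M_2)=3$. \qed

\section{Supplement: there is no smaller example}\label{sec:min}

\begin{theorem}\label{thm:min}
Let $M_1$ be a graphic matroid and $M_2$ a partition matroid on the same set of
at most nine elements. If $\chi(M_1,M_2)\le2$, then $\chi_\ell(M_1,M_2)\le2$.
\end{theorem}

We use two elementary facts about lists of size two. The first is
classical~\cite{ERT}.

\begin{itemize}
\item[(A)] \emph{The vertices of a path or an even cycle can be colored from
their lists so that neighbors differ.} Color a path greedily. On an even cycle
with all lists equal, alternate. Otherwise give some vertex a color missing
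from the list of a neighbor, and go around greedily, ending at that neighbor.

\item[(B)] \emph{Two elements can be colored at random so that their colors
always differ and each color is uniform on its list.} Write the lists as
$\{p,q\}$ and $\{r,s\}$ with $p\ne r$ and $q\ne s$, and toss a fair coin
between $(p,r)$ and $(q,s)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Take a counterexample with fewest elements. Let $G=(V,E)$ be its graph, let
$X,Y$ be the two parts of a proper $2$-coloring, and fix lists of size two that
admit no proper coloring.

Suppose $Y\cup\{z\}$ is a forest for some $z\in X$. Then $X\setminus\{z\}$ and
$Y$ are forests in $G/z$. By minimality, $G/z$ has a proper coloring from the
lists, where $z$ is deleted from its class. Since $z$ has at most one classmate,
we can give $z$ a color different from that of its classmate. This colors $G$
properly, a contradiction. So $X$ and $Y$ are both maximal forests, by symmetry.

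Gluing the components of $G$ together at one vertex does not change $M_1$. We
may therefore assume that $X$ and $Y$ are spanning trees. Then $|E|=2|V|-2$, so
$|V|\le5$. Since $|X|=|Y|$, there are equally many singleton classes in $X$ and
in $Y$. Merging them in pairs only adds constraints, so we may assume that every
class consists of one edge of $X$ and one of $Y$.

Now remove pairs of edges for as long as possible, in either of two ways:
delete two parallel edges and identify their ends, or delete a vertex of degree
two with its two edges. Each removed pair has one edge in each tree, and the
remaining graph is still partitioned into two spanning trees. A coloring of the
remaining graph with no monochromatic cycle still has none when we restore a
pair whose two edges have different colors.

The final graph $H$ is a single vertex, or it is simple with minimum degree at
least three. It has at most five vertices and $2|V(H)|-2$ edges. Hence $H$ is
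a single vertex, $K_4$, or $K_5$ minus two disjoint edges, which is the wheel
$W_4$ with four spokes. In each case we find a proper coloring of $G$ from the
lists.

\medskip\noindent\emph{Case 1: $H$ is a single vertex.}
Join two elements of $E$ if they form a class or a removed pair. This graph has
bipartition $X,Y$ and maximum degree at most two. Color it by (A).

\medskip\noindent\emph{Case 2: $H=K_4$.}
At most one pair $\{u,v\}$ was removed. If such a pair exists and is not a
class, let $u',v'$ be the classmates of $u,v$, and color $u',u,v,v'$ by (A) as
the vertices of a $4$-cycle. Otherwise give different colors to $u,v$, if they
exist, and different colors to the two edges of one class in $H$. In either
situation $E(H)$ is divided into three pairs, each meeting both $X$ and $Y$.
One pair has received two different colors, and the other two are uncolored
classes. Color these two classes independently by (B).

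A cycle of $H$ containing one of the three pairs is never monochromatic. This
covers every $4$-cycle. It also covers at least one triangle. Indeed, otherwise
the pairs would be $\{a,c\}$, $\{b,d\}$, $\{e,f\}$ in the notation of
Section~\ref{sec:proof}, and \eqref{eq:chain}, applied to the coloring $X,Y$,
would put $a$ and $c$ in the same tree. Each of the at most three remaining
triangles has one edge in each pair, so it is monochromatic with probability at
most $1/4$. Hence some outcome is proper.

\medskip\noindent\emph{Case 3: $H=G=W_4$.}
First suppose that five edges have the same list, say $\{1,2\}$. Consider the
two ways of coloring $X$ and $Y$ with $1$ and $2$, one color each. Call an edge
\emph{wrong} if its color is not in its list. At most three edges have a list
containing exactly one of $1,2$, and each of them is wrong in exactly one of
the two colorings. Choose a coloring in which at most one of them is wrong.
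There are then at most three wrong edges, and all but at most one have lists
disjoint from $\{1,2\}$. Recolor the wrong edges from their lists with colors
outside $\{1,2\}$. If there are at least two, make two of them differ, choosing
two classmates if possible. As $G$ is simple, the result is proper.

Now suppose that no list appears on five edges. Call a cycle \emph{uniform} if
its edges all have the same list. Two distinct cycles in a simple graph have at
least five edges in total, so uniform cycles are edge-disjoint. As $|E|=8$,
there are at most two of them.

Color the four classes independently by (B). A cycle containing a class is never
monochromatic, and this covers all cycles of length five. The wheel has nine
other cycles: four triangles and five $4$-cycles. Any two edges lie together in
one of these nine cycles, and each of the nine contains at most two classes. So
at least two of the nine contain a class. A cycle $C$ containing no class is
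monochromatic with probability $2\cdot2^{-|C|}$ if it is uniform, and with
probability at most $2^{-|C|}$ otherwise. The expected number of monochromatic
cycles is therefore at most
\[
\Bigl(\frac48+\frac5{16}-\frac2{16}\Bigr)+\frac28=\frac{15}{16}<1,
\]
where the last term on the left accounts for the uniform cycles. Again some
outcome is proper.
\end{proof}

\end{document}
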